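# Nearest roots and the singularities in Alexeev's tower of Calabi–Yau moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexeev constructed a tower of weighted projective spaces which are complete moduli spaces of Calabi–Yau hypersurfaces. The construction rests on his theorem that all of these hypersurfaces are (semi) log canonical, and that those which do not come from the previous dimension are canonical. We give an elementary proof of this theorem. It uses one inequality for polynomials in one variable over a valued field, and the fact that logarithmic forms have at most simple poles.

## 1. Introduction

Let $s_0,s_1,s_2,s_3,\dots=2,3,7,43,\dots$ be the Sylvester numbers, so that $s_{n+1}=d_n+1$ with $d_n=s_0\cdots s_n$. Fix $n\ge0$, write $d=d_n$, and give the variable $x_k$ the weight $a_k=d/s_k$. For a multi-index $I=(i_0,\dots,i_n)$ put
$$\delta_I=d_n\Big(1-\sum_{k=0}^n\frac{i_k}{s_k}\Big),\qquad \mathcal I_n=\{I\mid 0\le i_k\le s_k-2,\ \delta_I>0\}.$$
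A *Weierstrass polynomial* in $x_0,\dots,x_n$ is a polynomial of the form
$$f_t=\sum_{k=0}^n x_k^{s_k}+\sum_{I\in\mathcal I_n}t_Ix^I .$$
Its homogenization $F_t$, with a variable $x_{n+1}$ of weight $1$, defines a hypersurface $X=X_t$ of degree $d$ in $\mathbb P=\mathbb P(a_0,\dots,a_n,1)$. We set $\mathbb D=(x_{n+1}=0)$, $D=X\cap\mathbb D$ and $U=X\setminus D$. The parameters $t\neq0$, taken modulo $t_I\mapsto\lambda^{\delta_I}t_I$, form a weighted projective stack $\mathcal E_n$.

For $n\ge1$, the stacks are linked by the map $\iota\colon\mathcal E_{n-1}\to\mathcal E_n$ which sends $t'$ to the polynomial
$$\sum_{k=0}^{n-1}x_k^{s_k}+\sum_{J\in\mathcal I_{n-1}}t'_J\,x^J\ell^{\delta_J}+\ell^{s_n},\qquad \ell=x_n-\frac{t'_0}{s_n}.\tag{1.1}$$
Here $\delta_J$ is computed with $d_{n-1}$, and the subscript $0$ is the zero multi-index. The image of $\iota$ is the *boundary* $\partial\mathcal E_n$. We set $\partial\mathcal E_0=\emptyset$.

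The three theorems below are due to Alexeev [Ale, Theorems 1–4]. The first collects the elementary properties of the family.

**Theorem 1.** *Over $\mathbb Z[1/d]$, the pairs $(X,D)$ form a flat family $\pi_n$ over $\mathcal E_n$ with relative dualizing sheaf $\pi_n^*\mathcal O(1)$, and $\iota$ is injective. For each geometric fiber:*

1. *$X$ is Gorenstein of dimension $n$, $\omega_X$ is trivial, and $dD$ is an ample Cartier divisor.*
2. *The singular locus of $U$ is finite, and it is empty for general $t$.*
3. *The singularities of $X$ along $D$ do not depend on $t$. They are quotient singularities by subgroups of the groups $\mu_{\gcd(a_j,a_k)}$, $j\ne k$.*
4. *$X$ is irreducible if $n\ne0$, and normal if $n\neq1$.*

For $n=1$ this is the family of Weierstrass cubics. For $n=2$ it is Brieskorn's family of K3 surfaces [Bri81], whose singularities were known from the classification of unimodal singularities and their adjacencies [Arn, Bri79]. The general members in higher dimensions were studied by Esser, Totaro and Wang [ETW]. The main theorem, which is the subject of this paper, describes every member in every dimension.

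**Theorem 2 (Main theorem).** *Let $(X,D)$ be a geometric fiber of $\pi_n$ in characteristic $0$.*

1. *In a neighborhood of $D$, the variety $X$ is canonical and the pair $(X,D)$ is log canonical.*
2. *If $[X]\in\partial\mathcal E_n$ and $n\ge2$, then $X$ is log canonical and not canonical. If $[X]\in\partial\mathcal E_1$, then $X$ is a curve with one simple node.*
3. *If $[X]\notin\partial\mathcal E_n$, then $X$ is canonical.*

This is what makes $\mathcal E_n$ a complete moduli space of stable pairs. Call a hypersurface of degree $d$ in $\mathbb P$ *Fermat-nondegenerate* if each $x_k^{s_k}$, $0\le k\le n$, has an invertible coefficient in its equation.

**Theorem 3.** *Let $n\ge1$. Over $\mathbb Z[1/d]$, $\mathcal E_n$ is the stack of Fermat-nondegenerate hypersurfaces modulo $\operatorname{Aut}(\mathbb P,\mathbb D)$, with the orbit of the cone $X_0$ removed. Over $\mathbb C$, it is a connected component of the stack of KSBA-stable pairs.*

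The only earlier proof of Theorem 2 that we know of is in [Ale, §§5–6]. It fibers $U$ over the $x_n$-line and applies a formula for the log canonical threshold of a fiber, proved by induction together with the theorem. That formula requires a cyclic base change, a toroidal modification of the family, a proof that the resulting reducible fiber is semi log canonical, and Kawakita's inversion of adjunction [Kaw].

We bound each discrepancy directly. Given a divisorial valuation on $X$, we choose for each $m$ a root $c_m$ nearest to $x_m$, among the roots of finitely many polynomials whose coefficients depend only on $x_{m+1},\dots,x_n$. The change of variables $y_m=x_m-c_m$ is triangular, so the volume form of $X$ becomes
$$\frac{y_1\cdots y_n}{x_0}\cdot\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}.$$
A one-variable inequality, Lemma 4.1, applied $n$ times gives $|y_1\cdots y_n|\le|x_0|$. Hence the form has at most a simple pole, and $X$ is log canonical. The equality case detects the boundary. No inversion of adjunction, resolution of singularities or model of a degenerating family is needed.

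The slicing by $x_n$ and the observations in Lemmas 3.1 and 3.2 come from [Ale, §6]. Our norm $\|f\|$ is a multiplicative form of the invariant $\nu_p$ of [Ale, §5]. Centering a variable at a nearest root is a familiar device in $p$-adic cell decomposition [Den] and in estimates for singular integrals [PS]; see also [Col] for adapted coordinates in dimension two. Lemma 2.2 is standard, and the same principle underlies Temkin's Kähler seminorm [Tem]. Our contribution is Lemma 4.1 and its iteration in Section 5.

The paper is organized as follows. Section 2 recalls standard facts. Section 3 proves Theorem 1 and Theorem 2(1). Section 4 proves the inequality, and Section 5 deduces the rest of Theorem 2. Section 6 proves Theorem 3. The arguments for Theorems 1 and 3 are essentially Alexeev's, and are included so that no result of [Ale] is assumed. We do not treat his results on Hodge theory or on fibrations.

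### Table of notations

| Symbol | Meaning |
|---|---|
| $P_J$ | coefficient of $x^J$, $J\in\mathcal I_{n-1}$, in a Weierstrass polynomial; a polynomial in $x_n$ |
| $\omega$ | the form $dx_1\wedge\dots\wedge dx_n/x_0$ on $X$ |
| $A(E)$ | log discrepancy $1+\operatorname{ord}_E\omega$ of a divisor $E$ over $X$ |
| $\lVert f_t\rVert$ | $\max_I\lvert t_I\rvert^{1/\delta_I}$, over a valued field |

## 2. Preliminaries

### 2.1. Sylvester numbers

**Lemma 2.1.** *One has*
$$a_0+\dots+a_n=d-1,\qquad a_0-a_1-\dots-a_n=1,\qquad a_k\equiv-1 \pmod{s_k}.$$
*In particular, $\gcd(a_0,\dots,a_n)=1$.*

*Proof.* Since $1/d_{n-1}-1/s_n=1/d_n$, induction gives $\sum 1/s_k=1-1/d$, which is the first identity. The second follows because $d=2a_0$. The third is the first reduced modulo $s_k$. ∎

### 2.2. Canonical and log canonical singularities

Let $\Bbbk$ be an algebraically closed field of characteristic $0$. Let $X$ be a normal $n$-dimensional variety over $\Bbbk$ whose canonical sheaf is generated by a form $\omega$. A *divisor over $X$* is a prime divisor $E$ on a normal variety $Y$ with a birational morphism $Y\to X$. Its log discrepancy is the integer
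$$A(E)=1+\operatorname{ord}_E\omega.$$
The variety $X$ is *log canonical* if $A(E)\ge0$ for all $E$, and *canonical* if $A(E)>0$ for all $E$.

Given $E$, extend the absolute value $|\cdot|=e^{-\operatorname{ord}_E}$ to an algebraic closure $K$ of $\Bbbk(X)$. It is non-archimedean and trivial on $\Bbbk$.

**Lemma 2.2.** *If $\omega=h\,\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}$ with $h,y_1,\dots,y_n\in K^*$, then $e^{-A(E)}\le|h|$.*

*Proof.* Normalize $Y$ in a finite extension containing $h$ and the $y_m$. The absolute value singles out a prime divisor $E'$ above $E$, of ramification index $\rho$, say. The ramification formula gives $1+\operatorname{ord}_{E'}\omega=\rho A(E)$.

Let $\tau$ be a uniformizer at the generic point of $E'$. Each $dy_m/y_m$ is a regular form plus an integer multiple of $d\tau/\tau$, so their wedge product has at most a simple pole. Therefore $\rho A(E)\ge\operatorname{ord}_{E'}h=-\rho\log|h|$. ∎

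We also use the following consequence of the ramification formula [KM, Proposition 5.20]. If $q\colon V\to Z$ is a finite surjective morphism of normal varieties and $K_V+\Delta_V=q^*(K_Z+\Delta)$, then $(Z,\Delta)$ is log canonical, respectively klt, if and only if $(V,\Delta_V)$ is.

## 3. The family $\pi_n$ and its basic properties

In this section $d$ is invertible in the base.

### 3.1. Slices and the embedding $\mathcal E_{n-1}\to\mathcal E_n$

Let $n\ge1$ and $s=s_n$. For $J=(i_0,\dots,i_{n-1})$, the equality $d_{n-1}=s-1$ gives
$$\delta_{(J,i)}=s\,\delta_J-(s-1)\,i=s(\delta_J-i)+i.\tag{3.1}$$
Note that $\delta_J=s-1$ for $J=0$, and $\delta_J\le s-2$ otherwise.

**Lemma 3.1.** *A Weierstrass polynomial $f$ in $x_0,\dots,x_n$ can be written as*
$$f=\sum_{k=0}^{n-1}x_k^{s_k}+\sum_{J\in\mathcal I_{n-1}}P_J(x_n)\,x^J,$$
*where $\deg P_J\le\delta_J$ for $J\ne0$, and $P_0$ is monic of degree $s$ with roots summing to zero. In particular, every slice $f|_{x_n=z}$ is a Weierstrass polynomial in $x_0,\dots,x_{n-1}$.*

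*Proof.* Let $(J,i)\in\mathcal I_n$. Then (3.1) is positive and $0\le i<s$. Its first form gives $\delta_J>0$, and its second form gives $i\le\delta_J$. The term $x_n^s$ goes into $P_0$, and there is no term $x_n^{s-1}$. ∎

For the polynomial (1.1) we have
$$P_J=t'_J\,\ell^{\delta_J}\quad(J\neq0),\qquad P_0=\ell^{s-1}(\ell+t'_0).\tag{3.2}$$
The roots of $P_0$ sum to zero, and (3.1) shows that (1.1) is a Weierstrass polynomial. Its coefficient $t_{(J,i)}$ is homogeneous in $t'$ of weight $\delta_J+(s-1)(\delta_J-i)=\delta_{(J,i)}$. Over a field, $t'_0/s$ is the only multiple root of $P_0$, so (3.2) determines $t'$. Thus $t'\mapsto t$ is equivariant and injective, and it sends $0$ to $0$. Hence $\iota$ is well defined and injective.

**Lemma 3.2.** *A geometric point $[f]$ of $\mathcal E_n$ lies in $\partial\mathcal E_n$ if and only if there is a constant $c$ such that $(x_n-c)^{\delta_J}$ divides $P_J$ for every $J\in\mathcal I_{n-1}$.*

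*Proof.* The condition is necessary by (3.2). If it holds, Lemma 3.1 forces (3.2) for some $t'$, with $\ell=x_n-c$. The roots of $P_0$ sum to zero, so $c=t'_0/s$. Finally $t'\ne0$, since $t\neq0$. ∎

### 3.2. First properties of the fibers

*Proof of Theorem 1.* The family over the space of parameters $t$ is flat, because $F_t$ is monic in $x_0$. It is equivariant for $t_I\mapsto\lambda^{\delta_I}t_I$, $x_k\mapsto\lambda^{a_k}x_k$ ($k\le n$), so it descends to $\mathcal E_n$.

(1) All weights divide $d$, so $X$ and $d\mathbb D$ are ample Cartier divisors on the Cohen–Macaulay scheme $\mathbb P$. Both $dx_0\wedge\dots\wedge dx_n$ and $f_t$ have a pole of order $\sum a_k+1=d$ along $\mathbb D$. Their quotient therefore generates $\omega_{\mathbb P}(X)$. By adjunction its residue generates $\omega_X$, also relatively over the parameter space. Up to a factor $\pm2$, this residue is
$$\omega=\frac{dx_1\wedge\dots\wedge dx_n}{x_0}.$$
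It has weight $-1$ by Lemma 2.1, so the relative dualizing sheaf of $\pi_n$ is $\pi_n^*\mathcal O(1)$.

(2) The derivative $\partial f_t/\partial x_k$ equals $s_kx_k^{s_k-1}$ plus terms of lower weighted degree. The quotient by these derivatives is thus spanned by the monomials with all $i_k\le s_k-2$. So the critical scheme of $f_t$ is finite over the parameter space. Consequently $\operatorname{Sing}U$ is finite, and its emptiness is an open condition on $t$. This condition holds after a general change of the constant term.

(3) For $0\le j\le n$, the chart $X\cap(x_j\ne0)$ is $V_j/\mu_{a_j}$, where $V_j=(F_t=0,\ x_j=1)$. These charts cover $D$. The preimage $W_j\subset V_j$ of $D$ is given by
$$x_{n+1}=0,\qquad 1+\sum_{k\le n,\ k\ne j}x_k^{s_k}=0.$$
At any point of $W_j$ we have $x_k\neq0$ for some $k\ne j$, and then $\partial F_t/\partial x_k=s_kx_k^{s_k-1}\ne0$. So the variables other than $x_j,x_k$ are étale coordinates on $V_j$ at this point, and both $V_j$ and $W_j$ are smooth there. The stabilizer of the point lies in $\mu_{\gcd(a_j,a_k)}$, and it acts on these coordinates independently of $t$.

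(4) For $n=0$, $X$ consists of two reduced points. For $n\ge1$ we have $f_t=x_0^2+h$ with $h$ a monic cubic in $x_1$, so $f_t$ is irreducible. Since $\dim D=n-1$, the variety $U$ is dense in $X$. For $n\ge2$, $X$ is normal near $D$ by (3), and $U$ is normal by (2) and Serre's criterion. ∎

*Proof of Theorem 2(1).* The group $\mu_{a_j}$ acts freely on $V_j\setminus W_j$, since $x_{n+1}$ has weight $1$. It also acts freely on the dense subset of $W_j$ where $x_0\cdots x_n\ne0$, since $\gcd(a_0,\dots,a_n)=1$. Hence the quotient map is étale in codimension one. As $V_j$ and $W_j$ are smooth along $W_j$, Section 2.2 shows that near $D$ the pair $(X,D)$ is log canonical and $X$ is klt. The log discrepancies of $X$ are integers, so $X$ is canonical there. ∎

## 4. Weierstrass polynomials over a valued field

Let $K$ be an algebraically closed field with a non-archimedean absolute value such that $|s_k|=1$ for $k\le n$. For a Weierstrass polynomial $f=f_t$ over $K$, define
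$$\|f\|=\max_{I\in\mathcal I_n}|t_I|^{1/\delta_I}.$$
In the notation of Lemma 3.1, the norm of a slice is $\|f|_{x_n=z}\|=\max_J|P_J(z)|^{1/\delta_J}$.

**Lemma 4.1 (Nearest root inequality).** *Let $n\ge1$ and $z\in K$. Among $0$ and the roots of the nonzero polynomials $P_J$, let $c$ be an element nearest to $z$. Then*
$$\|f|_{x_n=z}\|\ \ge\ |z-c|\cdot\|f\|.$$

*Proof.* We may assume $\|f\|\ne0$. Write $s=s_n$, and choose $\lambda\in K$ with $|\lambda|=\|f\|$. Replace $t_I$ by $\lambda^{-\delta_I}t_I$, and $z,c$ by $\lambda^{1-s}z,\lambda^{1-s}c$. By (3.1), this replaces $P_J(x)$ by $\lambda^{-s\delta_J}P_J(\lambda^{s-1}x)$. It therefore preserves the hypothesis on $c$ and multiplies both sides of the inequality by $|\lambda|^{-s}$.

So we may assume $\|f\|=1$. Then all $|t_I|\le1$, and we fix $(J,i)\in\mathcal I_n$ with $|t_{(J,i)}|=1$. Put $r=|z-c|$, and note that $r\le|z|$. We must show that the slice has norm at least $r$.

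*Case 1: $|z|>1$.* The leading term of $P_0$ dominates, so $|P_0(z)|=|z|^s\ge r^{s-1}$. This suffices, since the exponent attached to $P_0$ is $1/(s-1)$.

*Case 2: $|z|\le1$ and $J\ne0$.* Write $P_J=b\prod(x-\alpha)$. Every root satisfies
$$|z-\alpha|\ge r\max(1,|\alpha|).$$
For $|\alpha|\le1$ this holds by the choice of $c$. For $|\alpha|>1$ it holds because $|z-\alpha|=|\alpha|$ and $r\le1$. The number $|b|\prod\max(1,|\alpha|)$ bounds the absolute values of all coefficients of $P_J$, so it is at least $1$. Hence
$$|P_J(z)|\ge r^{\deg P_J}\ge r^{\delta_J}.$$

*Case 3: $|z|\le 1$ and $J=0$.* Let $\alpha_1,\dots,\alpha_s$ be the roots of $P_0$. Suppose that $|z-\alpha_j|<1$ for all $j$. Since $\sum(z-\alpha_j)=sz$, we get $|z|<1$, and then $|\alpha_j|<1$ for all $j$. This is impossible, because the non-leading coefficient $t_{(0,i)}$ of $P_0$ has absolute value $1$. So one factor $|z-\alpha_j|$ is at least $1$. The others are at least $r$, and therefore $|P_0(z)|\ge r^{s-1}$. ∎

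## 5. Proof of (log) canonicity

We prove parts (2) and (3) of Theorem 2. Let $X$ be defined by $f=f_t$, $t\ne0$, over an algebraically closed field $\Bbbk$ of characteristic $0$.

For $n=0$, $X$ is smooth. For $n=1$ we have $f=x_0^2+P_0(x_1)$, and $X$ is singular exactly when the cubic $P_0$ has a multiple root. By Lemma 3.2 this means $[X]\in\partial\mathcal E_1$. A triple root would force $t=0$, so the singularity is one simple node. From now on $n\ge2$, so $X$ is normal.

### 5.1. Every fiber is log canonical

Let $E$ be a divisor over $X$, and let $(K,|\cdot|)$ be as in Section 2.2. Denote by $\xi_k\in K$ the function $x_k|_U$. Since $U$ is a double cover of $\mathbb A^n$, the elements $\xi_1,\dots,\xi_n$ are algebraically independent over $\Bbbk$. Consider the successive slices
$$f^{(m)}=f(x_0,\dots,x_m,\xi_{m+1},\dots,\xi_n),\qquad 0\le m\le n.$$
By Lemma 3.1, $f^{(m)}$ is a Weierstrass polynomial in $x_0,\dots,x_m$ over $\Bbbk(\xi_{m+1},\dots,\xi_n)$. At the two ends of this chain we have
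$$\|f^{(n)}\|=1,\qquad \|f^{(0)}\|=|\xi_0|.$$
The first equality holds because $t\ne0$ and $|\cdot|$ is trivial on $\Bbbk$. The second holds because $f^{(0)}=x_0^2-\xi_0^2$ and $d_0=2$.

For $1\le m\le n$, Lemma 4.1 gives an element $c_m$, algebraic over $\Bbbk(\xi_{m+1},\dots,\xi_n)$, such that
$$\|f^{(m-1)}\|\ge|\xi_m-c_m|\cdot\|f^{(m)}\|.\tag{5.1}$$
Put $y_m=\xi_m-c_m$ for $m<n$, and $y_n=\xi_n-c$ for an arbitrary $c\in\Bbbk$. The $y_m$ are nonzero, by algebraic independence. Moreover $dc_m$ is a linear combination of $d\xi_{m+1},\dots,d\xi_n$, so $dy_1\wedge\dots\wedge dy_n=d\xi_1\wedge\dots\wedge d\xi_n$. Thus
$$\omega=\frac{y_1\cdots y_n}{\xi_0}\cdot\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}.$$
The inequalities (5.1) for $m<n$ combine to give $|\xi_0|\ge|y_1\cdots y_{n-1}|\cdot\|f^{(n-1)}\|$. By Lemma 2.2,
$$e^{-A(E)}\,\|f^{(n-1)}\|\le|\xi_n-c|\qquad\text{for every }c\in\Bbbk.\tag{5.2}$$
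Take $c=c_n$, which lies in $\Bbbk$. By (5.1) for $m=n$, we have $\|f^{(n-1)}\|\ge|\xi_n-c_n|>0$. Hence $A(E)\ge0$, and $X$ is log canonical.

### 5.2. A non-canonical fiber lies in the boundary

Suppose that $A(E)=0$. By Theorem 1(2) and Theorem 2(1), $X$ is canonical outside a finite subset of $U$. So the center of $E$ is a point $p\in U$. Take $c=x_n(p)$, so that $0<|\xi_n-c|<1$. Every nonzero $P\in\Bbbk[x]$ then satisfies $|P(\xi_n)|=|\xi_n-c|^{\operatorname{ord}_cP}$.

Now (5.2) says that $|P_J(\xi_n)|\le|\xi_n-c|^{\delta_J}$ for all $J$. In other words, $(x_n-c)^{\delta_J}$ divides $P_J$ for all $J$. By Lemma 3.2, $[X]\in\partial\mathcal E_n$. This proves part (3).

### 5.3. A boundary fiber is not canonical

Let $f$ be given by (1.1). Let $g=f_{t'}$ be the corresponding Weierstrass polynomial in $n$ variables, and put $a'_k=d_{n-1}/s_k$. The substitution $x_k=\ell^{a'_k}w_k$, $0\le k\le n-1$, gives
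$$f=\ell^{s_n-1}\big(g(w)+\ell\big).$$
Setting $\ell=-g(w)$ therefore defines a morphism $\mathbb A^n_w\to U$, which is an isomorphism over $\ell\neq0$. We have $a'_1+\dots+a'_{n-1}-a'_0=-1$ by Lemma 2.1, and $\partial g/\partial w_0=2w_0$. So $\omega$ pulls back to
$$\frac{dw_1\wedge\dots\wedge dw_{n-1}\wedge d\ell}{\ell\,w_0}=\pm\,\frac{2\,dw_0\wedge\dots\wedge dw_{n-1}}{g(w)}.$$
The polynomial $g$ is irreducible, since $n-1\ge1$. Thus $E=(g=0)$ is a divisor over $X$ with $A(E)=0$. Note that it is the affine part of the fiber of $\pi_{n-1}$ over $t'$. This proves part (2) and completes the proof of Theorem 2. ∎

**Remark 5.1.** The same proof gives Theorem 2 in characteristic $p$ whenever $p>s_{n-1}$ and $p\nmid s_n$. Apart from the invertibility of $d$, the characteristic matters only for the separability of the $c_m$ and for the ramification formula. The $c_m$ with $m<n$ are roots of polynomials of degree less than $p$ over $\Bbbk(X)$, so they lie in a Galois extension of degree prime to $p$. The groups $\mu_{a_j}$ also have order prime to $p$. All the ramification involved is therefore tame.

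## 6. Two moduli interpretations

This section follows [Ale, §7] and is not used in the proof of Theorem 2. Let $n\ge1$, and let $B$ be a $\mathbb Z[1/d]$-algebra.

### 6.1. As moduli of hypersurfaces

The section ring of $\mathbb D$ on $\mathbb P_B$ is $B[x_0,\dots,x_{n+1}]$. So the automorphisms of $(\mathbb P_B,\mathbb D)$ are the graded automorphisms of this ring fixing $x_{n+1}$. We have $a_0>\dots>a_n$, and $s_k$ divides $a_j$ exactly when $j\ne k$. On the chart $x_{n+1}=1$, these automorphisms are therefore the substitutions
$$x_k\mapsto u_kx_k+q_k(x_{k+1},\dots,x_n),\qquad u_k\in B^*,\quad\deg q_k<a_k.\tag{6.1}$$
In particular, they preserve Fermat-nondegeneracy.

**Lemma 6.1.** *Every Fermat-nondegenerate equation is carried to a unit multiple of a Weierstrass polynomial by some substitution (6.1). A substitution carrying one Weierstrass polynomial to a unit multiple of another has the form $x_k\mapsto\lambda^{a_k}x_k$ for a unique $\lambda\in B^*$.*

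*Proof.* By the congruences in Lemma 2.1, the only monomials of degree $d$ in $x_0,\dots,x_n$ are the $x_k^{s_k}$. Let $b_k$ be their coefficients, and put $\Lambda=\prod b_j^{-a_j}$. By the same congruences, $\Lambda/b_k$ is an $s_k$-th power. So after scaling the variables and dividing by $\Lambda$, we may assume that all $b_k=1$. The coefficient of $x_k^{s_k-1}$ has degree less than $a_k$. Completing the $s_k$-th power for $k=0,\dots,n$, in this order, yields a Weierstrass polynomial.

For the second assertion, suppose that $q_0=\dots=q_{k-1}=0$. The coefficient of $x_k^{s_k-1}$ after the substitution is $s_ku_k^{s_k-1}q_k$, so $q_k=0$ as well. Thus all $q_k$ vanish. All the $u_k^{s_k}$ are equal, whence $u_j^{a_k}=u_k^{a_j}$. By Lemma 2.1, $\lambda=u_0/(u_1\cdots u_n)$ is the unique unit with $\lambda^{a_k}=u_k$ for all $k$. ∎

Thus the stack of Fermat-nondegenerate hypersurfaces is the quotient of the space of all parameters $t$ by $\mathbb G_m$. Removing $t=0$ gives the first assertion of Theorem 3.

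### 6.2. As KSBA moduli

A projective pair $(X,D)$ is *KSBA-stable* if it is semi log canonical and $K_X+D$ is ample. As in [Ale, §7.2], let $\mathcal M$ be the stack of families $(\mathcal X,\mathcal D)\to S$ of such pairs over Noetherian $\mathbb C$-schemes, subject to the following conditions:

- $\mathcal X$ and $\mathcal D$ are flat over $S$, and $d\mathcal D$ is Cartier.
- $\omega_{\mathcal X/S}$ is the pullback of a line bundle on $S$.
- The sheaves $\mathcal O(m\mathcal D)$, $m\ge0$, are flat and commute with base change.

Stable limits are unique, so $\mathcal M$ is separated [Kol].

*Proof of the second assertion of Theorem 3.* The fibers of $\pi_n$ are stable by Theorems 1 and 2. For a Weierstrass family over a $\mathbb C$-algebra $B$, the ring $R=B[x_0,\dots,x_{n+1}]/(F_t)$ is free over $B$. So the sheaves $\mathcal O(m\mathcal D)=\mathcal O(m)$ are flat and commute with base change, and we obtain a morphism $\mathcal E_n\to\mathcal M$.

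The sequence
$$0\to\mathcal O_{\mathbb P}(m-d)\to\mathcal O_{\mathbb P}(m)\to\mathcal O_{\mathcal X}(m)\to0$$
shows that $R$ is the section ring of $\mathcal D$, and that $H^i(\mathcal O_{\mathcal X}(m))=0$ for $i,m>0$. An isomorphism between two such families of pairs thus induces a graded isomorphism of their rings fixing $x_{n+1}$. It lifts uniquely to the polynomial ring, since the generators have degree less than $d$. By Lemma 6.1, $\mathcal E_n\to\mathcal M$ is fully faithful.

Now take a family in $\mathcal M$ over a local ring $B$ whose geometric closed fiber belongs to $\mathcal E_n$. By the vanishing above and cohomology and base change, the graded pieces of its section ring are free and specialize to those of the closed fiber. The degrees of minimal generators and relations do not change under field extension. So, by flatness and Nakayama's lemma, the section ring is $B[x_0,\dots,x_{n+1}]/(F)$, where $x_{n+1}$ defines $\mathcal D$ and $\deg F=d$. The equation $F$ is Fermat-nondegenerate, because it is so on the geometric closed fiber. By Lemma 6.1 the family comes from $\mathcal E_n$.

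Such an identification over a local ring of $S$ extends to a neighborhood, so $\mathcal E_n\to\mathcal M$ is an open immersion. Its image is also closed, because $\mathcal E_n$ is proper and $\mathcal M$ is separated. Since $\mathcal E_n$ is connected, it is a connected component. ∎
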